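\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\dashrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\begin{document}
\begin{center}
{\Large \bf Rational composition laws}

\medskip
{\Large \bf with values in non-uniruled varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\section{Introduction}

Let $X$, $T$ and $Y$ be complex projective varieties. Throughout, $Y$ has dimension $n$ and is not uniruled. We call a rational map $f:X\times T\ra Y$ a {\it family of dominant maps} if $f_t=f(\cdot,t)$ is dominant for general $t$. We say that the family is {\it induced by translations} if
$$f(x,t)=g\bigl(a(t)\cdot h(x)\bigr).$$
Here $Z$ is a projective manifold with an action of an abelian variety $A$, the rational map $h:X\ra Z$ is dominant, $g:Z\ra Y$ is dominant and generically finite, and $a:T\ra A$ is a rational map. For morphisms and for birational maps there are no other families, by [HKP, Theorem 1.2] and [Ha, \S 2].

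\medskip
{\bf Theorem 0} {\it (1) (Hwang--Kebekus--Peternell) Let $X$ and $Y$ be smooth and let $f_0:X\to Y$ be a surjective morphism. Then $f_0=g\circ h$, where $g:Z\to Y$ is finite \'etale and $\Aut^0(Z)$ is an abelian variety. The map $a\mapsto g\circ a\circ h$ identifies the component of $\mathrm{Hom}(X,Y)$ through $f_0$ with the quotient of $\Aut^0(Z)$ by a finite subgroup.

(2) (Hanamura) $Y$ has a smooth projective birational model $Z$ with the following property. The reduced subscheme of $\mathrm{Hilb}(Z\times Z)$ parametrizing graphs of birational maps is a group scheme under composition. Its identity component is $\Aut^0(Z)$, which is an abelian variety.}

\medskip
Part (1) extends results of [KSW] and [Hw] for targets with $c_1=0$. When $Y$ is of general type, every family of dominant maps is constant [KO].

These results leave open the case of rational maps of higher degree, whose base points can move with $t$. Base points do change the answer. A Kummer surface $Y$ is simply connected and has no vector fields, so surjective morphisms onto it are rigid. Yet the quotient map $A\ra Y$ from its abelian surface moves in the two-dimensional family $A\times A\ra Y$.

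Our main result settles the case of families with the largest possible number of parameters, namely $n$. These are the maps which are dominant in each variable, that is, whenever the other variable is fixed at a general point.

\medskip
{\bf Theorem 1} {\it Let $X_1$ and $X_2$ be projective varieties and let $f:X_1\times X_2\ra Y$ be dominant in each variable. Then there are an abelian variety $A$ of dimension $n$ and dominant rational maps $h_i:X_i\ra A$ and $g:A\ra Y$ such that
$$f(x_1,x_2)=g\bigl(h_1(x_1)+h_2(x_2)\bigr).$$}

No identity element, associativity or bound on the degree is assumed. The Kummer example shows that $g$ need not be \'etale or regular. The addition of $\C^n\subset\mathbb{P}^n$ shows that uniruled targets must be excluded. Applied to $\varphi(x_1+x_2)$, Theorem 1 recovers the description of non-uniruled images $\varphi:A\ra Y$ of abelian varieties in [KZ, Proposition 4].

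A complete variety with a regular composition law having an identity is an abelian variety [M, Appendix to \S 4]. We obtain a birational counterpart.

\medskip
{\bf Corollary 1} {\it There is a rational map $Y\times Y\ra Y$ dominant in each variable if and only if $Y$ is birational to an abelian variety.}

\medskip
Indeed, if such a map exists, $h_1\circ g:A\ra A$ is an isogeny followed by a translation. So $\C(Y)$ is an intermediate field of a Galois extension whose group consists of translations of $A$. The converse is clear.

\medskip
For an arbitrary family, let $m$ be the dimension of $f(\{x\}\times T)$ for general $x$. By Lemma 2 below, $m$ is the number of effective parameters.

\medskip
{\bf Theorem 2} {\it Let $f:X\times T\ra Y$ be a family of dominant maps, with $T$ smooth.

(1) We have $m\leq n-\max(\kappa(Y),0)$. If equality holds, then $f$ is induced by translations.

(2) There are finitely many surjective morphisms $\varphi_j:T\to C_j$ onto curves of genus at least $2$ such that $f$ is induced by translations over each component of a general fiber of $(\varphi_j)_j$. In particular, $f$ is induced by translations if $T$ maps onto no such curve.}

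\medskip
The inequality in (1) is elementary; the point is the case of equality. It follows that every family is induced by translations when $\kappa(Y)\geq n-1$.

The same method determines the non-uniruled images of symmetric powers.

\medskip
{\bf Theorem 3} {\it Let $X$ be a projective manifold and let $k>n$. Every dominant rational map $\Sym^kX\ra Y$ is a composite
$$\Sym^kX\longrightarrow \mathrm{Alb}(X)\longrightarrow A\ra Y$$
of the Albanese map, a surjective homomorphism onto an abelian variety of dimension $n$, and a dominant rational map.}

\medskip
The bound is sharp, since $\Sym^nC$ is of general type for a curve $C$ of genus greater than $n$. For the case of K3 surfaces, see [L].

\medskip
As in [KSW], [Hw] and [HKP], we regard a deformation as a multi-valued vector field on $Y$ and look for a finite cover on which it is single-valued. In those papers the vector field is holomorphic. Here it may have poles, so neither Bochner's formula nor Miyaoka's semipositivity theorem applies directly. We use the maximum principle on the fibers of $f$ instead. The new step is to show that any pole obstructing this argument produces an irrational pencil on $T$.

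We have not been able to remove the curves $C_j$ from Theorem 2. Whether every family of dominant maps is induced by translations remains open when $T$ is a curve of genus at least $2$ and $\kappa(Y)\leq n-2$.

\section{Proof of Theorem 1}

All the statements are birational, so we take $X$, $T$ and $Y$ to be smooth. We use three standard facts.

\medskip
(F1) Let $W'\to W$ be a birational morphism of projective varieties with $W$ smooth. A general point of each component of the exceptional locus lies on a rational curve contracted in $W$ [D, Proposition 1.43]. In particular, a rational map from $W$ to a projective variety without rational curves is a morphism.

(F2) $K_Y$ has non-negative degree on every curve through a very general point of $Y$ [MM].

(F3) (Castelnuovo--de Franchis) Two linearly independent holomorphic $1$-forms on $T$ with zero wedge product are pulled back by a morphism with connected fibers onto a curve of genus at least $2$ (see [C]).

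\medskip
The proof needs seven lemmata. The first two are familiar consequences of (F1) and of the rigidity lemma.

\medskip
{\bf Lemma 1} {\it Let $W$ be a projective manifold and let $f:W\ra Y$ be dominant, with indeterminacy locus $I$. The part of the closed graph of $f$ lying over $I$ projects into a proper closed subset $N\subset Y$. In particular, the general fiber of $f$ is smooth, complete and disjoint from $I$.}

\medskip
{\it Proof}. This part of the graph is the exceptional locus of the projection to $W$. The rational curves given by (F1) are not contracted in $Y$. So no component of the exceptional locus dominates $Y$. $\Box$

\medskip
We write $d_Xf$ and $d_Tf$ for the two partial differentials of a map on $X\times T$.

\medskip
{\bf Lemma 2} {\it Let $f:X\times T\ra Y$ be dominant. Then $f=f'\circ(p\times\mathrm{id})$, where $p:X\ra X'$ is dominant with irreducible general fiber and $\dim X'$ is the generic rank of $d_Xf$.}

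\medskip
{\it Proof}. Let $(x,t)$ be general and let $K$ be the irreducible component through $x$ of the fiber of $f_t$. By Lemma 1, $K$ is complete and $f$ is regular along $K\times\{t\}$. For $t'$ near $t$, the set $K\times\{t'\}$ is mapped into an affine open set, hence to a point. Thus $\ker d_Xf$ is a distribution on $X$ independent of $t$. Take for $\C(X')$ the algebraic closure in $\C(X)$ of the function field of $f_t(X)$. The general fibers of $p$ are irreducible and tangent to this distribution, so $f$ descends. $\Box$

\medskip
A family of dominant maps $f$ is induced by translations if and only if $f'$ is, because the map $h$ in the definition is constant on the general fibers of $p$. From now on, $f$ is a family of dominant maps with $\dim X=n$. We denote its indeterminacy locus by $I$ and put $U=(X\times T)\setminus I$. Fix a basis $\gamma_1,\ldots,\gamma_q$ of $H^0(T,\Omega^1_T)$.

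\medskip
{\bf Lemma 3} {\it The zero divisor of $\det d_Xf$ is $(D\times T)\cap U$ for an effective divisor $D$ on $X$. There are unique rational vector fields $v_1,\ldots,v_q$ on $X$, regular outside $D$, such that
$$d_Tf=\sum_i d_Xf(v_i)\otimes\gamma_i.$$}

{\it Proof}. Let $\Gamma\subset T$ be a general complete intersection curve of very ample divisors and let $x$ be very general. Then $\{x\}\times\Gamma\subset U$. On this curve, $\det d_Xf$ is a non-zero section of the pull-back of $K_Y^{-1}$, which has degree $\leq0$ by (F2). So it has no zero there. A divisor dominating $X$ would meet $\{x\}\times\Gamma$, and the first claim follows.

Now $(d_Xf)^{-1}\circ d_Tf$ is a section of $T_X\boxtimes\Omega^1_T$ over $(X\setminus D)\times T$, regular outside a set of codimension $\geq 2$. It is therefore regular, and the K\"unneth formula gives the $v_i$. $\Box$

\medskip
Put $\theta=\sum v_i\otimes\gamma_i$ and let $V$ be the complex span of the $v_i$. For a tangent vector $\xi$ of $T$ we have $\theta(\xi)\in V$. In local coordinates $t_k$ on $T$, the kernel of $df$ is generically spanned by
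$$\zeta_k=\partial/\partial t_k-\theta(\partial/\partial t_k).$$
It contains no non-zero vector field tangent to $X$. Since the $\gamma_i$ are closed, $[\zeta_k,\zeta_l]=[\theta(\partial/\partial t_k),\theta(\partial/\partial t_l)]$. This bracket lies in $\ker df$ and is tangent to $X$. Hence
$$(\dagger)\qquad [\theta(\xi),\theta(\xi')]=0\quad\mbox{whenever $\xi,\xi'$ are tangent to $T$ at the same point.}$$

The algebraic closure of $\C(Y)$ in $\C(X\times T)$ is the field of rational functions killed by all $\zeta_k$. It is the function field of a non-uniruled variety. Let $Z$ be a model of it as in Theorem 0 (2), and write $f=g\circ\tilde f$ with $\tilde f:X\times T\ra Z$. The families $f$ and $\tilde f$ have the same $\theta$.

\medskip
{\bf Lemma 4} {\it Let $T'$ be $T$, or a general fiber of a morphism from $T$ with connected fibers. Suppose that $\theta(\xi)$ commutes with $V$ for all $\xi$ tangent to $T'$. Then $\tilde f(x,t)=a(t)\cdot h(x)$ on $X\times T'$, for some $a:T'\ra\Aut^0(Z)$ and some dominant $h:X\ra Z$.}

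\medskip
{\it Proof}. An element of $V$ commuting with $V$ commutes with all $\zeta_k$. It therefore preserves $\C(Z)$ and descends to a rational vector field on $Z$. So on $X\times T'$ we have
$$d_{T'}\tilde f=\sum_j(w_j\circ\tilde f)\otimes\gamma'_j,$$
with rational vector fields $w_j$ on $Z$ and holomorphic $1$-forms $\gamma_j'$ on $T'$.

Fix a general $t_0\in T'$. If $x$ and $x'$ lie in the same general fiber of $\tilde f_{t_0}$, then $\tilde f(x,\cdot)$ and $\tilde f(x',\cdot)$ solve the same differential equation with the same initial value. So they coincide. It follows that $\tilde f_t=b_t\circ\tilde f_{t_0}$ for a rational map $b:Z\times T'\ra Z$.

For general $t$ the maps $\tilde f_t$ and $\tilde f_{t_0}$ have the same degree, so $b_t$ is birational. The graphs of the $b_t$ form a flat family over a dense open subset of $T'$. By Theorem 0 (2), they lie in one coset of $\Aut^0(Z)$. We absorb a representative of this coset into $h$. $\Box$

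\medskip
{\bf Lemma 5} {\it The family $f$ is induced by translations if and only if the $v_i$ commute. In that case one may use the above $Z$ and $g$, with $A=\Aut^0(Z)$.}

\medskip
{\it Proof}. If the $v_i$ commute, apply Lemma 4 with $T'=T$. Conversely, suppose that $f(x,t)=g(a(t)\cdot h(x))$, even just for $t$ in a small open set and $a$ holomorphic there. The vector fields generating the action are invariant under it. So $\theta(\xi)$ is the lift through $h$ of the vector field generated by $da(\xi)$. These lifts commute and span $V$. $\Box$

\medskip
Call a prime divisor $R\subset X$ {\it mobile} if $R\times T$ dominates $Y$ and $f_t|_R$ is generically finite for general $t$. Call it {\it bad} if it is mobile and one of the rational sections $d_Xf(v_i)$ of $f^*T_Y$ has a pole along $R\times T$. A bad divisor is a component of $D$.

\medskip
{\bf Lemma 6} {\it If there is no bad divisor, then the $v_i$ commute.}

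\medskip
{\it Proof}. Let $F$ be a connected component of a general fiber $f^{-1}(y)$. It is a projective manifold contained in $U$, and $F\to T$ is surjective and generically finite. The restriction $s_i$ of $d_Xf(v_i)$ to $F$ is a rational function with values in the vector space $T_yY$. Its poles lie in sets $F\cap(R\times T)$, where $R\subset D$ is not mobile.

If $R\times T$ does not dominate $Y$, this set is empty. If $f_t|_R$ is not generically finite, the fibers of $F\cap(R\times T)\to T$ have positive dimension at every point. Its image then has codimension $\geq2$ in $T$.

Let $F\to\bar F\to T$ be the Stein factorization. The variety $\bar F$ is normal and finite over $T$, so $s_i$ has no polar divisor on $\bar F$. By the maximum principle, $s_i$ is constant.

Thus, near a general point, $v_i$ is $f$-related to a vector field on $Y$. Hence $[v_i,\zeta_k]$ lies in $\ker df$. It is also tangent to $X$, so it vanishes. This says that $\sum_j[v_i,v_j]\otimes\gamma_j=0$. $\Box$

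\medskip
{\bf Lemma 7} {\it Let $R$ be a bad divisor. Then $n\geq 2$, and there is a morphism $\varphi:T\to C$ with connected fibers $T_c$ onto a curve of genus at least $2$ such that, for general $c$, the closure $B_c$ of $f(R\times T_c)$ is a divisor in $Y$.}

\medskip
{\it Proof}. Let $(x_0,t_0)$ be a general point of $R\times T$. Choose coordinates $r,y_2,\ldots,y_n$ on $X$ near $x_0$ with $R=\{r=0\}$. Since $R$ is mobile, the map $(f,\mathrm{pr}_T):U\to Y\times T$ sends $R\times T$ onto a divisor. In suitable local coordinates it has the form
$$(\varrho,z_2,\ldots,z_n,t)\longmapsto(\varrho^e,z_2,\ldots,z_n,t),$$
where $\varrho$ is $r$ times a unit. The vector field $\partial/\partial\varrho$ is a unit multiple of
$$\frac{\partial}{\partial r}+\sum_{l\geq2}\kappa_l(r,y,t)\frac{\partial}{\partial y_l},$$
with $\kappa_l$ holomorphic. So for a meromorphic vector field $v$ tangent to $X$, the section $d_Xf(v)$ is holomorphic if and only if
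$$(\ddagger)\qquad r^{e-1}v(r)\quad\mbox{and all}\quad v(y_l)-\kappa_l\,v(r)\quad\mbox{are holomorphic.}$$
This condition depends only on the $\kappa_l$ modulo $r^{e-1}$.

As $d_Tf$ is holomorphic, $\theta$ satisfies $(\ddagger)$. Hence $\alpha=r^{e-1}\theta(r)$ and $\beta_l=r^{e-1}\theta(y_l)$ are holomorphic maps from a neighborhood of $x_0$ to $H^0(T,\Omega_T^1)$, and near $(x_0,t_0)$
$$\beta_l\equiv\kappa_l\,\alpha\pmod{r^{e-1}}.$$
Write $\alpha_j(y)$, $\beta_{l,j}(y)$ and $\kappa_{l,j}(y,t)$ for the coefficients of $r^j$.

Suppose that all $\kappa_{l,j}$ with $j\leq e-2$ were independent of $t$. By the linear independence of the $\gamma_i$, each $v_i$ would satisfy $(\ddagger)$, and $R$ would not be bad. So $n\geq2$ and $e\geq2$, and there is a smallest $j\leq e-2$ such that some $\kappa_{l,j}$ depends on $t$. Then
$$\kappa_{l,j}(y,t)\,\alpha_0(y)=\beta_{l,j}(y)-\sum_{i<j}\kappa_{l,i}(y)\,\alpha_{j-i}(y).$$
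For fixed $y$, the right side is a global holomorphic $1$-form on $T$.

Along $r=0$, the first component of $d_Tf(\xi)=d_Xf(\theta(\xi))$ is a unit times $\alpha_0(y)(\xi)$. Thus $d_Tf(\xi)$ is tangent to $f_t(R)$ exactly when $\alpha_0(y)(\xi)=0$. Since $R\times T$ dominates $Y$, we have $\alpha_0\not\equiv0$.

For general $y$ we have now found two linearly independent holomorphic $1$-forms on $T$ with zero wedge product. By (F3), $\alpha_0(y)\in\varphi^*H^0(C,K_C)$ for some $\varphi:T\to C$ as in the statement. Only countably many subspaces arise in this way, each being the $(1,0)$-part of a rational subspace of $H^1(T,\C)$. So a single $\varphi$ works for all $y$. Then $\alpha_0(y)$ vanishes on the fibers $T_c$, and $f|_{R\times T_c}$ has generic rank $n-1$. $\Box$

\medskip
We now prove Theorem 1 by induction on $n$, the case $n=0$ being trivial. Write $X=X_1$ and $T=X_2$. By Lemma 2 we may assume that both have dimension $n$. Lemma 3 then applies also with the two factors exchanged. We denote by $D'\subset T$ and $\theta'$ the resulting divisor and form.

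It suffices to show that the $v_i$ commute. For then $\tilde f(x,t)=a(t)\cdot h(x)$ by Lemma 4. Dominance in $t$ makes $Z$ homogeneous under $\Aut^0(Z)$, so $Z$ is an abelian variety and $f$ has the required form. By Lemma 6 we may suppose that there is a bad divisor $R$. Take $\varphi:T\to C$ and $B_c$ from Lemma 7.

\medskip
{\it Step 1. The map $f$ on $R\times T$.} The divisors $B_c$ sweep out $Y$, so $B_c$ is not uniruled for very general $c$. The map $R\times T_c\ra B_c$ is dominant in the first variable because $R$ is mobile. It is dominant in the second because $d_Tf$ is invertible on $U\setminus(X\times D')$. By induction,
$$f(x,t)=g_c\bigl(h_c(x)+h'_c(t)\bigr)\qquad\mbox{on }R\times T_c,$$
where the sum is taken in an abelian variety $A_c$ of dimension $n-1$. The map $h_c'$ is a morphism, since $T_c$ is smooth.

Up to a translation, $h_c$ is given by a quotient of the Albanese variety of a resolution of $R$. There are countably many such quotients. So we may assume that $(A_c,h_c)=(A,h)$ for all $c$ in an uncountable set $S\subset C$. The union of the $T_c$ with $c\in S$ is Zariski dense in $T$. Hence $f|_{R\times T}$ is constant on the general fibers of $h\times\mathrm{id}$, and
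$$f(x,t)=\Psi(h(x),t)\qquad\mbox{on }R\times T$$
for a dominant rational map $\Psi:A\times T\ra Y$. Below, a general $c\in S$ means one outside a finite set.

\medskip
{\it Step 2. For general $c\in S$, the set $I\cap(R\times T_c)$ has codimension $\geq2$ in $R\times T_c$.} Otherwise some component $I_0$ of $I$ is a divisor in $R\times T$ dominating $C$.

On $X\times(T\setminus D')$, the vectors $\xi-\theta'(\xi)$, with $\xi$ tangent to $X$, define a regular holomorphic foliation. Its leaves are locally biholomorphic to $X$ under the projection, and $f$ is constant along them. So $I$ is a union of leaves on this open set, and every component of $I$ meeting it dominates $X$. Consequently $I_0=R\times D'_0$ for a component $D_0'$ of $D'$ dominating $C$.

Choose $t_1\in D_0'\cap T_c$. For general $x\in R$, the point
$$\bigl((x,t_1),\,g_c(h(x)+h_c'(t_1))\bigr)$$
belongs to the closed graph of $f$ and lies over $I$. By Lemma 1, $B_c\subset N$. This is false for general $c$.

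\medskip
{\it Step 3. The vector fields $\theta(\xi)$ with $\xi\in\ker d\varphi$ commute with $V$.} Take a general $c\in S$ and a general $t'\in T_c$. Let $\Delta\subset T$ be a small disc through $t'$ transverse to $T_c$. Put
$$G=\Psi|_{A\times\Delta},\qquad\lambda=h_c'-h_c'(t'):T_c\to A.$$
The indeterminacy locus of $\Psi$ meets $A\times\{t'\}$ in codimension $\geq2$. Also $\Psi$ is dominant and maps both $A\times\{t'\}$ and $A\times T_c$ onto $B_c$. So the Jacobian of $G$ does not vanish identically on $A\times\{t'\}$.

Let $\Gamma\subset T_c$ be a general complete intersection curve of very ample divisors, with $\Gamma=T_c$ if $n=2$. Let $x_0\in R$ be general. By Step 2, $\{x_0\}\times\Gamma\subset U$. Since $h(x_0)$ is general in $A$, the map $G$ is holomorphic along the image of
$$\iota:\Gamma\to A\times\Delta,\qquad\iota(t)=(h(x_0)+\lambda(t),\,t'),$$
and its Jacobian is not identically zero there. Moreover $G\circ\iota=f(x_0,\cdot)|_\Gamma$.

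This map deforms to $f(x,\cdot)|_\Gamma$ with $x$ very general in $X$. By (F2), the pull-back of $K_Y^{-1}$ to $\Gamma$ has degree $\leq0$. The Jacobian of $G$ along $\iota$ is a non-zero section of this bundle, so it has no zero. Thus $G$ is a local biholomorphism along $\iota(\Gamma)$.

As $\Gamma$ is compact, $\iota$ extends to a holomorphic map $\tilde\iota:X_0\times\Gamma\to A\times\Delta$ with $G\circ\tilde\iota=f$, where $X_0$ is a small neighborhood of $x_0$ in $X$. After subtracting $\lambda$ from its first component, $\tilde\iota(x,\cdot)$ takes values in a small ball about $(h(x_0),t')$. By the maximum principle it is a constant $\psi(x)$. Therefore
$$f(x,t)=G\bigl(\psi(x)+(\lambda(t),0)\bigr)\qquad\mbox{on }X_0\times\Gamma.$$
Because $f_t$ is dominant, $\psi$ is a local biholomorphism at a general point. For $\xi$ tangent to $\Gamma$ we get $\theta(\xi)=d\psi^{-1}(d\lambda(\xi),0)$. These vector fields span a space $V_0\subset V$ of dimension at most $n-1$.

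For a projective submanifold $M\subset T$, the span of the $\theta(\xi)$ with $\xi$ tangent to $M$ depends only on the kernel of $H^0(\Omega^1_T)\to H^0(\Omega^1_M)$. This kernel is the same for $\Gamma$ and $T_c$ by the Lefschetz theorem. It is the same for all smooth fibers of $\varphi$, because it is determined by the map on $H^1(\,\cdot\,,\C)$. So $\theta(\ker d_t\varphi)\subset V_0$ for general $t\in T$.

For such $t$ the map $\theta:T_tT\to V$ is injective, since $d_Tf$ is generically invertible. Comparing dimensions gives $V_0=\theta(\ker d_t\varphi)$. By $(\dagger)$, $V_0$ commutes with $\theta(T_tT)$ for general $t$. These spaces span $V$, which proves the claim.

\medskip
{\it Step 4. Conclusion.} Apply Lemma 4 to a general fiber $T_c$. It shows that the abelian variety $\Aut^0(Z)$ has an orbit of dimension at least $n-1$. The stabilizer of any point acts faithfully on a jet space, so it is affine and hence finite. Thus every orbit is an abelian variety of dimension at least $n-1$.

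A rational curve in $Z$ cannot lie in an orbit, so its translates would cover $Z$. As $Z$ is not uniruled, it contains no rational curve. By (F1), $\tilde f:X\times T\to Z$ is a morphism.

By Theorem 0 (1), for $t$ in a small open set we can write $\tilde f_t=g'\circ a(t)\circ h'$. Here $g':Z'\to Z$ is \'etale and $a$ is a holomorphic map to $\Aut^0(Z')$. The proof of Lemma 5 shows that the $v_i$ commute. This proves Theorem 1. $\Box$

\section{Proof of Theorem 2}

By Lemma 2 we may assume $\dim X=n$, and we keep the notation of Section 2.

\medskip
(1) If $\kappa(Y)\leq0$, the claim is Theorem 1. Suppose $\kappa=\kappa(Y)>0$, and let $\pi:Y\ra P$ be a pluricanonical map onto a variety of dimension $\kappa$.

Pulling back a pluricanonical form by $d_Xf$ gives a section of a power of $\mathrm{pr}_X^*K_X$ over $U$. It extends to $X\times T$, so it is independent of $t$. Hence $\pi\circ f=\rho\circ\mathrm{pr}_X$ for some $\rho:X\ra P$. This gives $m\leq n-\kappa$, and shows that the $v_i$ are tangent to the fibers of $\rho$.

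Assume $m=n-\kappa$, and let $X_b$ be a component of a very general fiber of $\rho$. Then $f$ maps $X_b\times T$ onto a component $Y_b$ of a fiber of $\pi$. This map is dominant in each variable, and $Y_b$ is not uniruled. The vector fields attached to it by Lemma 3 are the restrictions of the $v_i$. They commute by Theorem 1 and Lemma 5. So the $v_i$ commute on $X$, and Lemma 5 applies.

\medskip
(2) Take for $\varphi_j$ the morphisms attached by Lemma 7 to the finitely many bad divisors. Let $T'$ be a component of a general fiber of $(\varphi_j)_j$. The form attached to $f|_{X\times T'}$ is the restriction of $\theta$, so its vector fields lie in $V$. A divisor $R$ which is bad for the restricted family is therefore bad for $f$. But then $f(R\times T')$ lies in a divisor by Lemma 7, so $R$ is not mobile for the restricted family. Thus that family has no bad divisor, and Lemmata 6 and 5 finish the proof. $\Box$

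\section{Proof of Theorem 3}

We first treat the borderline case.

\medskip
{\bf Lemma 8} {\it Let $C$ be a smooth projective curve and let $f:C^{n+1}\ra Y$ be symmetric and dominant in any $n$ of the variables. Then $f$, viewed as a family $C^n\times C\ra Y$, is induced by translations.}

\medskip
{\it Proof}. Let $\mathcal F$ be the saturated line subsheaf of the tangent bundle of $C^{n+1}$ defined by $\ker df$. By Lemma 3, the zero divisor of $\mathcal F\to\mathrm{pr}_j^*T_C$ is pulled back from the other $n$ factors. So $\mathcal F\otimes K_{C^{n+1}}$ is pulled back from the other factors for every $j$, and hence is trivial. It follows that $\mathcal F$ is the kernel of a holomorphic $n$-form $\Omega$, unique up to a scalar.

A transposition multiplies $\Omega$ by $\pm1$. At a general point of the diagonal $x_1=x_2$, the map $f$ is a submersion by Lemma 3. By symmetry, $\mathcal F$ is spanned there by $\partial/\partial x_1-\partial/\partial x_2$. So $\Omega$ is a non-zero multiple of $(dx_1+dx_2)\wedge dx_3\wedge\cdots\wedge dx_{n+1}$ at that point, and the sign is $+1$. Thus $\Omega$ is symmetric.

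We now use the cohomology of $W=\Sym^{n+1}C$ as described in [Mac]. Let $\gamma_a$ be a basis of $H^0(C,K_C)$ with $\sqrt{-1}\int\gamma_a\wedge\bar\gamma_b=\delta_{ab}$. Let $\hat\gamma_a$ be the $1$-form $\sum_j\mathrm{pr}_j^*\gamma_a$ on $W$, and put $\sigma_a=\sqrt{-1}\,\hat\gamma_a\wedge\bar{\hat\gamma}_a$. Let $\eta$ be the ample class of the divisors containing a given point. For a set of indices $J$, write $\hat\gamma_J$ and $\sigma_J$ for the corresponding products. Then
$$\sigma_a^2=0,\qquad\eta^{\,n+1-|J|}\cdot\sigma_J=1,\qquad\Omega=\sum_{|J|=n}c_J\,\hat\gamma_J.$$
In particular $C$ has genus at least $n$.

Let $L$ be the class on $W$ of the closure of the preimage of a general hyperplane section of $Y$. For a suitable choice of the orthonormal basis,
$$L=\beta\eta+\sum_a\mu_a\sigma_a,\qquad\mu_1\geq\mu_2\geq\cdots,$$
with real coefficients. Put $s=\beta+\sum_{a\geq n}\mu_a$. Both $L$ and $L^2$ are classes of effective cycles, since two general preimages have no common component. The forms $\sigma_a$ are semipositive. Hence
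$$0\leq L\cdot\eta\,\sigma_1\cdots\sigma_{n-1}=s,\qquad 0\leq L^2\cdot\sigma_1\cdots\sigma_{n-1}=s^2-\sum_{a\geq n}\mu_a^2.$$
On the other hand, $\Omega$ vanishes on the preimage of a hyperplane section, since that preimage is tangent to $\mathcal F$. So $L\cdot[\Omega\wedge\bar\Omega]=0$. The mixed terms contribute nothing, by orthogonality, and we obtain
$$\sum_{|J|=n}|c_J|^2\Bigl(\beta+\sum_{a\notin J}\mu_a\Bigr)=0.$$
The smallest of the brackets is $s-\mu_n$, so $s\leq\mu_n$. Together with the two inequalities above, this forces $s=\mu_n\geq0$, $\mu_a=0$ for $a>n$, and $\beta=0$.

Thus $L=\sum_{a\leq n}\mu_a\sigma_a$ is nef. Its Iitaka dimension is at least $n$, so $L^n\neq0$ and $\mu_n>0$. The last displayed equation now gives $c_J=0$ unless $J=\{1,\ldots,n\}$. So $\mathcal F$ is the common kernel of $\hat\gamma_1,\ldots,\hat\gamma_n$.

Consequently $\theta=\sum_{a\leq n}u_a\otimes\gamma_a$, where the $u_a$ are the rational vector fields on $C^n$ dual to the closed forms $\sum_{j\leq n}\mathrm{pr}_j^*\gamma_a$. They commute, and Lemma 5 applies. $\Box$

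\medskip
Now let $f:X^k\ra Y$ be symmetric and dominant, with $k>n\geq1$. Let $r(j)$ be the generic rank of $df$ in any $j$ of the variables. It is the dimension of a sum of $j$ subspaces, so by symmetry $r(j+1)-r(j)$ is non-increasing. As $r(0)=0$ and $r(k)=n$, we have $r(j)\geq\min(j,n)$. Let $j\leq n$ be the least integer with $r(j)=n$. We claim that the family $X^j\times X^{k-j}\ra Y$ is induced by translations.

Suppose $k-j\geq2$. The family is pulled back from one parametrized by a resolution of $\Sym^{k-j}X$. This variety maps onto no curve of genus at least $2$, because a morphism from a product to such a curve depends on only one factor. So Theorem 2 (2) applies.

Otherwise $k=n+1$ and $j=n$. Then $r(n-1)=n-1$, which forces $r(1)=1$. By Lemma 2 and symmetry, $f$ descends to $C^{n+1}$ for a curve $C$ dominated by $X$, and Lemma 8 applies. This proves the claim.

Let $Z$ and $\tilde f:X^k\ra Z$ be as in Lemma 5. The partial differential of $\tilde f$ in the last variable is tangent to the orbits of $\Aut^0(Z)$. The symmetric group acts birationally on $Z$ over $Y$, and normalizes $\Aut^0(Z)$ by Theorem 0 (2). So all the partial differentials are tangent to the orbits. Hence $Z$ is homogeneous, that is, an abelian variety, and
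$$\tilde f(x_1,\ldots,x_k)=f_1(x_1)+\cdots+f_k(x_k)$$
for morphisms $f_i:X\to Z$.

A transposition induces an automorphism $\tau$ of $Z$ with $\tau^2=\mathrm{id}$. It fixes the image of the corresponding diagonal, which has dimension at least $r(k-2)\geq n-1$. If $\tau\neq\mathrm{id}$, it fixes a divisor pointwise. Then $Z$ is covered by elliptic curves on which $\tau$ acts as $-1$, so $Z/\tau$ is uniruled. This is impossible, because $Z/\tau$ is generically finite over $Y$.

So $\tilde f$ is symmetric, and the $f_i$ differ by constants. After choosing the origin of $Z$ suitably, $\tilde f$ is the Albanese map followed by a surjective homomorphism. This proves Theorem 3. $\Box$

\bigskip
{\bf References}

\medskip
[C] Catanese, F.: Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations. Invent. math. {\bf 104} (1991) 263--289

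[D] Debarre, O.: {\it Higher-dimensional algebraic geometry.} Universitext, Springer, 2001

[Ha] Hanamura, M.: Structure of birational automorphism groups, I: non-uniruled varieties. Invent. math. {\bf 93} (1988) 383--403

[HKP] Hwang, J.-M., Kebekus, S. and Peternell, T.: Holomorphic maps onto varieties of non-negative Kodaira dimension. J. Algebraic Geom. {\bf 15} (2006) 551--561

[Hw] Hwang, J.-M.: Rigidity of surjective holomorphic maps to Calabi-Yau manifolds. arXiv preprint (2004)

[KO] Kobayashi, S. and Ochiai, T.: Meromorphic mappings onto compact complex spaces of general type. Invent. math. {\bf 31} (1975) 7--16

[KSW] Kalka, M., Shiffman, B. and Wong, B.: Finiteness and rigidity theorems for holomorphic mappings. Mich. Math. J. {\bf 28} (1981) 289--295

[KZ] Koll\'ar, J. and Zhuang, Z.: Essential dimension of isogenies. arXiv:2402.15362

[L] Lin, H.-Y.: Rational maps from punctual Hilbert schemes of K3 surfaces. arXiv:1311.0743

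[M] Mumford, D.: {\it Abelian varieties.} Oxford University Press, 1970

[Mac] Macdonald, I. G.: Symmetric products of an algebraic curve. Topology {\bf 1} (1962) 319--343

[MM] Miyaoka, Y. and Mori, S.: A numerical criterion for uniruledness. Ann. of Math. {\bf 124} (1986) 65--69

\end{document}
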